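\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cR{\mathcal{R}}

\begin{document}

\title[Spanned lines and the circumradius problems]{Distances to spanned lines and the circumradius problems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove an estimate for the distances from a fixed point to the lines spanned by a planar set, and use it to count circumradii. The triangles spanned by $n$ points of the plane have
\[
\gg n^{16/15}(\log n)^{-1/15}
\]
distinct circumradii, unless the points lie in a circle together with its centre, or in a line together with two mirror images. This gives a superlinear bound in Erd\H{o}s's problem on the radii determined by points in general position. It also settles, for large $n$, the problem for points not all on a line or circle: the least number of radii is $\lfloor n/2\rfloor-1$ if $n\equiv 0,1,4\pmod 6$, and $\lfloor n/2\rfloor$ otherwise.
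\end{abstract}

\maketitle

\section{Introduction}

Many problems of combinatorial geometry ask how many values a given quantity must take on a finite set of points. The model case is distance. We write $|A|$ for the size of a set $A$ and $|x|$ for the length of a vector $x$. The notation $X\ll Y$ means that $X\leq CY$ with an absolute constant $C$, and a subscript records any dependence of $C$. For a finite set $P\subseteq\bR^2$ and $d>0$, let $\nu_P(d)$ count the pairs $(a,b)\in P\times P$ with $|a-b|=d$.

\begin{theorem}[Guth--Katz \cite{GK}] \label{thm_GK}
For any set $P$ of $n\geq 2$ points in $\bR^2$,
\[
\sum_{d>0}\nu_P(d)^2\ll n^3\log n.
\]
\end{theorem}

We begin with the distances from one fixed point to the lines spanned by a set. For $b,c\in\bR^2$, let $b\cdot c$ be the inner product and $b\wedge c$ the determinant. If $b\neq c$, the line through $b$ and $c$ lies at distance
\[
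\delta(b,c)=\frac{|b\wedge c|}{|b-c|}
\]
from the origin. Let $Q\subseteq\bR^2\setminus\{0\}$ be finite and let $M\geq 2$ be an integer. We call a pair $(b,c)\in Q\times Q$ \emph{$M$-good} if
\begin{equation} \label{eq_good}
b\wedge c\neq 0,\qquad b\cdot c\neq 0,\qquad |b|\neq|c|,
\end{equation}
and if neither the line through $b,c$ nor the circle through $0,b,c$ contains more than $M$ points of $Q$. This relation is symmetric in $b$ and $c$.

Our main estimate says that if $\delta$ takes few values, then $\delta(b,c)$ leaves few possibilities for one of the lengths $|b|,|c|$. For the applications it is essential that the list of possibilities does not depend on $Q$.

\begin{theorem} \label{thm_list}
Let $M\geq2$, let $n$ be sufficiently large in terms of $M$, and let $\Delta$ be a finite set of positive numbers. There is a set $\Sigma\subseteq\Delta\times\bR$, depending only on $M,n,\Delta$, such that
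\begin{equation} \label{eq_Sigma}
|\Sigma|\ll_M|\Delta|\Big(1+\frac{|\Delta|}{n}\Big)^{14}
\end{equation}
and the following holds. Suppose that $Q\subseteq\bR^2\setminus\{0\}$ has at most $n$ points, and that $\delta(b,c)\in\Delta$ for each of its $M$-good pairs. Then all but at most $n^2/8$ of these pairs satisfy
\begin{equation} \label{eq_listed}
(\delta(b,c),|b|)\in\Sigma\quad\text{ or }\quad(\delta(b,c),|c|)\in\Sigma.
\end{equation}
\end{theorem}

A set is in \emph{general position} if it has no three points on a line and no four on a circle. For such sets Theorem \ref{thm_list} has the following consequence.

\begin{theorem} \label{thm_lines}
Let $P$ be a set of $n\geq2$ points in general position, and let $o$ be any point of the plane. Then the lines spanned by $P$ lie at $\gg n^{16/15}$ distinct distances from $o$.
\end{theorem}

Some hypothesis is needed here. The lines spanned by a regular $n$-gon lie at only $\lfloor n/2\rfloor$ distances from its centre. For a second example, take the points $(j^{-1/2},0)$ and $(0,j^{-1/2})$ with $1\leq j\leq n$. The non-zero values of $\delta$ are then the $2n-1$ numbers $(i+j)^{-1/2}$. This explains the condition $b\cdot c\neq0$ in \eqref{eq_good}.

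\medskip

We turn to the applications. Let $\cR(P)$ be the set of radii of the circles that pass through at least three points of $P$. In 1975, Erd\H{o}s \cite{Erd75} asked how small this set can be. His question is Problem 831 in the collection \cite{Blo}.

\begin{problem}[Erd\H{o}s] \label{prob_h}
Estimate the minimum $h(n)$ of $|\cR(P)|$ over all sets $P$ of $n$ points in general position.
\end{problem}

Little has been proved about Problem \ref{prob_h}. At most two circles of a given radius pass through two given points, so $h(n)\geq(n-2)/2$. We are not aware of an earlier superlinear bound. In the other direction, Erd\H{o}s, F\"uredi, Pach and Ruzsa \cite{EFPR} constructed sets in general position with $n\exp(O(\sqrt{\log n}))$ difference vectors. Two such vectors determine a triangle up to translation, and therefore
\begin{equation} \label{eq_upper}
h(n)\leq n^2\exp\big(O(\sqrt{\log n})\big).
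\end{equation}
A companion question of Erd\H{o}s, on subsets whose triangles all have different circumradii, was treated by Mart\'inez and Rold\'an-Pensado \cite{MR}.

We prove a superlinear bound under a much weaker hypothesis than general position. Call a set \emph{exceptional} if it is contained in
\begin{itemize}
\item[(i)] the union of a circle and its centre, or
\item[(ii)] the union of a line and two points that are mirror images in it.
\end{itemize}
Each of the two families contains sets with $O(n)$ radii, so neither can be omitted from the next statement.

\begin{theorem} \label{thm_gap}
If a set $P$ of $n$ points in $\bR^2$ is not exceptional, then
\[
|\cR(P)|\gg n^{16/15}(\log n)^{-1/15}.
\]
In particular, $h(n)\gg n^{16/15}(\log n)^{-1/15}$.
\end{theorem}

Thus radii behave differently from distances and directions, of which the sets in \cite{EFPR} have only $n^{1+o(1)}$. Theorem \ref{thm_gap} does not determine the order of $h(n)$, and a wide gap to \eqref{eq_upper} remains.

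\medskip

The question has a second natural form, in which only the trivial configurations are forbidden.

\begin{problem} \label{prob_g}
Determine the minimum $g(n)$ of $|\cR(P)|$ over all sets $P$ of $n$ points that do not lie on one line or one circle.
\end{problem}

If circles are counted instead of radii, this is another problem of Erd\H{o}s. It was solved for large $n$ by Elliott \cite{Ell}, with a correction by Purdy and Smith \cite{PuSm}; see Wang \cite{Wan} for small $n$. For angles, Bhowmick, Roche-Newton and Warren \cite{BRW} recently proved that a set with few values is almost contained in a line or circle. Theirs is the closest analogue of Theorem \ref{thm_gap} that we know. We solve Problem \ref{prob_g} for all large $n$.

\begin{theorem} \label{thm_exact}
For all sufficiently large $n$,
\[
g(n)=\begin{cases}\lfloor n/2\rfloor-1,&\text{if } n\equiv0,1,4\pmod 6,\\ \lfloor n/2\rfloor,&\text{if } n\equiv 2,3,5\pmod 6.\end{cases}
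\]
Every set attaining the minimum consists of the centre and $n-1$ vertices of a regular polygon with at most $n+2$ sides.
\end{theorem}

The proof of Theorem \ref{thm_list} finds many groups of eight points for which fifteen values of $\delta$ are nearly consecutive in $\Delta$. There are few such lists of fifteen values, and each list determines the length of one of the eight points up to a bounded number of choices. Counting nearly consecutive values is the proximity idea of Solymosi and Zahl \cite{SZ}. Solymosi \cite{Sol} found small configurations inside the cells of a partition, and Currier, Solymosi and Yu \cite{CSY} combined polynomial partitioning with rigidity. Charalambides \cite{Cha} used infinitesimal rigidity to count distances on curves. The new geometric ingredient here is Lemma \ref{lem_rigid}.

Section 2 contains the two lemmas on rigidity. Theorems \ref{thm_list} and \ref{thm_lines} are proved in Section 3, and Theorems \ref{thm_gap} and \ref{thm_exact} in Section 4. Section 5 gives an example and comments on the exponent.

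\section{Two lemmas on rigid tuples}

Let $U\subseteq\bR^{16}$ be the open set of tuples $\mathbf p=(b_1,b_2,b_3,c_1,\ldots,c_5)$ of points of the plane with $b_i\wedge c_j\neq0$ for all $i,j$. The points $c_j$ need not be distinct. The map
\[
\Phi:U\to\bR^{15},\qquad\Phi(\mathbf p)=\big(\delta(b_i,c_j)\big)_{1\leq i\leq 3,\,1\leq j\leq 5},
\]
is smooth and semialgebraic. We call $\mathbf p$ \emph{rigid} if every vector $(v_1,v_2,v_3,w_1,\ldots,w_5)$ in the kernel of $d\Phi_{\mathbf p}$ satisfies $b_1\cdot v_1=0$. In other words, a motion that preserves the fifteen distances to first order also preserves $|b_1|$ to first order.

\begin{lemma} \label{lem_finite}
There is an absolute constant $C_0$ such that, for every $y\in\bR^{15}$, the function $|b_1|$ takes at most $C_0$ values on the rigid tuples with $\Phi(\mathbf p)=y$.
\end{lemma}

\begin{proof}
Let $W_y$ be the set of these tuples. By the Tarski--Seidenberg theorem, the sets $W_y$ are the fibres of one fixed semialgebraic set. So the number of connected components of $W_y$ is bounded independently of $y$. Moreover, any two points of a component are joined in $W_y$ by a continuous path which is differentiable outside a finite set (see \cite{BCR} for these facts). As $\Phi$ is constant along the path, the velocity lies in the kernel of $d\Phi$. Each point of the path is rigid, so the derivative of $|b_1|^2$ is zero. Hence $|b_1|$ is constant on each component.
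\end{proof}

\begin{lemma} \label{lem_rigid}
Let $B,C\subseteq Q$ have at least $6(M+40)$ points each, and suppose that every pair in $B\times C$ is $M$-good. Then $B^3\times C^5$ or $C^3\times B^5$ contains a rigid tuple.
\end{lemma}

\begin{proof}
Assume that neither does. We regard all curves as curves in the complex projective plane. Let $J$ be the anticlockwise rotation by a right angle, so that $u\wedge Jb=u\cdot b$. For a real point $b\neq0$, put
\[
L_b(c)=b\cdot(c-b),
\]
and let $\ell_b$ be the line $L_b=0$. The foot of the perpendicular from $0$ to $\ell_b$ is $b$. So the lines $\ell_b$ are distinct, and they miss $0$.

For a real point $x\neq 0$ of the projective plane, define a curve $S_x$ as follows. If $x$ is finite, $S_x$ is the circle with diameter $0x$. If $x$ is at infinity, $S_x$ is the line through $0$ perpendicular to the direction $x$. In both cases $S_x$ is irreducible, contains $0$ and determines $x$. Also,
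\begin{equation} \label{eq_Sx}
x\in\ell_b\quad\text{ if and only if }\quad b\in S_x.
\end{equation}

\smallskip
\emph{Step 1: a sextic through $C$.} Suppose that $b\wedge c\neq0$. The line through $b,c$ is $\{y:\xi\cdot y=1\}$, where
\begin{equation} \label{eq_xi}
\xi=\xi(b,c)=\frac{J(b-c)}{b\wedge c},\qquad|\xi|=\frac1{\delta(b,c)}.
\end{equation}
Let $b,c$ move with velocities $v,w$. Differentiating $\xi\cdot b=\xi\cdot c=1$ gives
\[
\dot\xi\cdot b=\frac{(c-b)\wedge v}{b\wedge c},\qquad\dot\xi\cdot c=\frac{(c-b)\wedge w}{b\wedge c}.
\]
If the derivative of $\delta(b,c)$ is zero, then $\dot\xi$ is orthogonal to $\xi$, and so is a multiple of $c-b$. In that case
\begin{equation} \label{eq_flex}
L_b(c)\,\big((c-b)\wedge w\big)=\big(c\cdot(c-b)\big)\big((c-b)\wedge v\big).
\end{equation}

Fix distinct $b_1,b_2,b_3\in B$. For each cyclic permutation $(i,j,k)$ of $(1,2,3)$, let $\lambda_i(c)=(c-b_j)\wedge(c-b_k)$. This is a polynomial of degree one in $c$, whose zero set is the line $b_jb_k$. We have the identity
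\begin{equation} \label{eq_bary}
\sum_{i=1}^3\lambda_i(c)(c-b_i)=0.
\end{equation}
For $v=(v_1,v_2,v_3)\in\bR^6$, define
\[
F_v(c)=\sum_{i=1}^3\lambda_i(c)\,L_{b_j}(c)\,L_{b_k}(c)\,\big(c\cdot(c-b_i)\big)\big((c-b_i)\wedge v_i\big).
\]
Suppose that the velocities $v_1,v_2,v_3,w$ of $b_1,b_2,b_3,c$ preserve all three distances $\delta(b_i,c)$ to first order. Then \eqref{eq_flex} and \eqref{eq_bary} give
\[
F_v(c)=L_{b_1}(c)L_{b_2}(c)L_{b_3}(c)\sum_{i=1}^3\lambda_i(c)\big((c-b_i)\wedge w\big)=0.
\]

Rotations about $0$ preserve $\delta$. So the linear forms $v\mapsto F_v(c)$ with $c\in C$ all vanish at $(Jb_1,Jb_2,Jb_3)$, and their span has dimension at most $5$. Choose $c_1,\ldots,c_5\in C$ whose forms generate this span. The tuple $(b_1,b_2,b_3,c_1,\ldots,c_5)$ is not rigid. Hence there is a $v$ with $b_1\cdot v_1\neq0$ and $F_v(c_1)=\cdots=F_v(c_5)=0$. By the choice of the $c_j$, this $F_v$ vanishes on all of $C$.

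Homogenize $F_v$ to a form of degree $6$, one factor at a time. Parametrize $\ell_{b_1}$ by the points $[eb_1+sJb_1:e]$. The terms with $i=2,3$ vanish on this line, and we obtain
\begin{equation} \label{eq_restrict}
F_v=-|b_1|^2(b_1\cdot v_1)\,s^3\,\lambda_1L_{b_2}L_{b_3}\qquad\text{on }\ell_{b_1}.
\end{equation}
Note that $s=0$ only at the point $b_1$.

\smallskip
\emph{Step 2: reduction to two irreducible curves.} Take three points of $B$, and label them so that $|b_1|$ is largest. Then $b_2\notin\ell_{b_1}$, so none of $\lambda_1,L_{b_2},L_{b_3}$ vanishes identically on $\ell_{b_1}$. By \eqref{eq_restrict}, the form $F_v$ is non-zero. Thus some irreducible curve $\gamma$ of degree at most $6$ contains at least $M+40$ points of $C$. In the same way, some irreducible curve $\beta$ of degree at most $6$ contains at least $M+40$ points of $B$. From now on we replace $B$ by $B\cap\beta$ and $C$ by $C\cap\gamma$.

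Since $|C|>36$, B\'ezout's theorem shows that every sextic $F_v$ produced in Step 1 vanishes on $\gamma$. It follows from \eqref{eq_restrict} that
\begin{equation} \label{eq_cover}
\gamma\cap\ell_{b_1}\subseteq\{b_1\}\cup\ell_{b_2}\cup\ell_{b_3}\cup(\text{the line }b_2b_3)
\end{equation}
for all distinct $b_1,b_2,b_3\in B$.

Let $B'=\{b\in B:\ell_b\neq\beta\}$, so that $|B'|\geq M+39$. We claim that
\begin{equation} \label{eq_claim}
\begin{gathered}
\text{if } b_1\in B'\text{ and } x\in(\gamma\cap\ell_{b_1})\setminus\{b_1\},\\
\text{then } x\text{ is real and }\beta=S_x.
\end{gathered}
\end{equation}
Indeed, by \eqref{eq_cover}, any two of the points $b\in B$ with $x\notin\ell_b$ are collinear with $x$. So all these points lie on one line through $x$. This line is not $\beta$, since otherwise $\beta$ would be the line through $x$ and $b_1$, which is $\ell_{b_1}$. It therefore contains at most $6$ points of $B$, and $x\in\ell_b$ for more than $12$ points $b\in B$. Being on two distinct real lines, $x$ is real. Now \eqref{eq_Sx} and B\'ezout's theorem give $\beta=S_x$, as claimed.

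\smallskip
\emph{Step 3: the curve $\beta$ is one of the $S_x$.} Suppose not. Then \eqref{eq_claim} gives $\gamma\cap\ell_b=\{b\}$ for every $b\in B'$. The curve $\gamma$ contains a good pair and more than $M$ points of $Q$, so it is not a line. Consequently $\ell_b$ meets $\gamma$ at $b$ with multiplicity $\deg\gamma\geq2$.

Let $f$ be an irreducible polynomial defining the affine part of $\gamma$, and put $Df(y)=Jy\cdot\nabla f(y)$. We have just seen that $Df(b)=0$ for all $b\in B'$. As $\deg Df\leq\deg f\leq6$ and $|B'|>36$, it follows that $Df=\kappa f$ for a constant $\kappa$. Rotating $y$ about $0$ through an angle $\phi$ therefore multiplies $f(y)$ by $e^{\kappa\phi}$. Hence $\gamma$ contains the circle centred at $0$ through a point $b\in B'$, and so equals this circle. Then $|b|=|c|$ for $c\in C$, contrary to \eqref{eq_good}.

\smallskip
\emph{Step 4: conclusion.} Write $\beta=S_x$. Then $\gamma\neq\beta$, because a line through $0$ contains no good pair, and a circle through $0$ and a good pair contains at most $M$ points of $Q$. So at most $12$ points of $B'$ lie on $\gamma$. For each of the other points $b\in B'$, the claim \eqref{eq_claim} shows that $\ell_b$ meets $\gamma$ only at $x$.

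If $\deg\gamma\geq2$, then the multiplicity of $\gamma$ at $x$ is at most $\deg\gamma-1\leq5$. A line meeting $\gamma$ only at $x$ must then belong to the tangent cone at $x$, which has at most $5$ lines. We have found more than $5$ such lines. Therefore $\gamma$ is a line through $x$.

Now exchange the roles of $B$ and $C$. We find that $\gamma$ contains $0$ and that $\beta$ is a line. Since $\beta=S_x$ is a line, $x$ is the direction perpendicular to it. So $\beta$ and $\gamma$ are perpendicular lines through $0$, and $b\cdot c=0$ on $B\times C$. This contradicts \eqref{eq_good}.
\end{proof}

\section{The distances from a point to spanned lines}

Two standard results are needed for Theorem \ref{thm_list}. We write $Z(f)$ for the real zero set of a polynomial $f$.

\begin{lemma}[Polynomial partitioning \cite{GK}] \label{lem_partition}
For every finite $V\subseteq\bR^2$ and every integer $r\geq1$, there is a non-zero polynomial $f$ of degree at most $r$ such that each connected component of $\bR^2\setminus Z(f)$ contains $\ll|V|/r^2$ points of $V$.
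\end{lemma}

\begin{lemma}[K\H{o}v\'ari--S\'os--Tur\'an \cite{KST}] \label{lem_KST}
Let $\eta>0$ and $t\geq1$. If $v$ is sufficiently large in terms of $\eta$ and $t$, then every graph with $v$ vertices and at least $\eta v^2$ edges contains the complete bipartite graph $K_{t,t}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm_list}]
Let $L\geq48(M+1)$ be a large constant depending only on $M$. Assume that $n\geq L$ and put $r=\lfloor n/L\rfloor$, so that $n/(2L)\leq r\leq n/L$. Divide $\Delta$ into at most $r$ \emph{blocks}, each made of at most $\lceil|\Delta|/r\rceil$ consecutive elements.

Define $\Sigma$ to be the set of pairs $(\delta(b_1,c_1),|b_1|)$ arising from the rigid tuples $\mathbf p\in U$ for which all fifteen coordinates of $\Phi(\mathbf p)$ lie in a single block. This definition does not involve $Q$. There are at most $|\Delta|\lceil|\Delta|/r\rceil^{14}$ possible vectors $\Phi(\mathbf p)$. By Lemma \ref{lem_finite}, each contributes at most $C_0$ elements to $\Sigma$. This proves \eqref{eq_Sigma}.

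Now let $Q$ be as in the theorem, and let $G$ be the set of $M$-good pairs that fail \eqref{eq_listed}. It is a symmetric set. Suppose that $|G|>n^2/8$.

To each $b\in Q$ attach the dual line $b^*=\{\xi:\xi\cdot b=1\}$. These lines are distinct. For $(b,c)\in G$, the lines $b^*$ and $c^*$ cross at the point $\xi(b,c)$ of \eqref{eq_xi}. Let $V$ be the set of these crossings, so that $|V|\leq n^2$. The dual lines through $\xi(b,c)$ correspond to the points of $Q$ on the line $bc$. Hence each point of $V$ lies on at most $M$ dual lines.

Take $f$ from Lemma \ref{lem_partition}. For every two adjacent blocks, choose a number $\tau$ strictly between them, and multiply $f$ by $|\xi|^2-\tau^{-2}$. The resulting polynomial $f_1$ has degree at most $3r$. Call the components of $\bR^2\setminus Z(f_1)$ \emph{cells}. Since $|\xi(b,c)|=1/\delta(b,c)$, the pairs whose crossings lie in a given cell have their values of $\delta$ in a single block.

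At most $3r$ dual lines are contained in $Z(f_1)$, and each of the others meets it in at most $3r$ points. So the number of $(b,c)\in G$ with $\xi(b,c)\in Z(f_1)$ is at most
\[
3rn+3rnM\leq\frac{3(M+1)n^2}{L}\leq\frac{n^2}{16}.
\]
For a cell $\Omega$, let $e_\Omega$ be the number of $(b,c)\in G$ with $\xi(b,c)\in\Omega$, and let $v_\Omega$ be the number of dual lines meeting $\Omega$. Then
\[
\sum_\Omega e_\Omega\geq\frac{n^2}{16},\qquad\sum_\Omega v_\Omega\leq n(3r+1)\leq\frac{4n^2}{L},\qquad e_\Omega\ll\frac{M^2|V|}{r^2}\ll M^2L^2.
\]
By the first two inequalities, some cell has $e_\Omega\geq Lv_\Omega/64>0$. For this cell, using $e_\Omega\leq v_\Omega^2$ and the third inequality, we get
\[
v_\Omega\geq\frac L{64},\qquad\frac{e_\Omega}{v_\Omega^2}=\frac{(e_\Omega/v_\Omega)^2}{e_\Omega}\gg\frac1{M^2}.
\]
The last bound does not depend on $L$. So if $L$ is large enough in terms of $M$, Lemma \ref{lem_KST} gives sets $B,C\subseteq Q$ of size $6(M+40)$ such that $B\times C\subseteq G$ and all the corresponding crossings lie in $\Omega$.

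By Lemma \ref{lem_rigid}, after exchanging $B$ and $C$ if necessary, there is a rigid tuple in $B^3\times C^5$. Its fifteen distances lie in one block. Thus $(\delta(b_1,c_1),|b_1|)\in\Sigma$, which is impossible because $(b_1,c_1)\in G$.
\end{proof}

We shall use the theorem through the next lemma. Let $\sigma(\rho)$ be the number of elements of $\Sigma$ with second coordinate $\rho$, so that $\sum_\rho\sigma(\rho)=|\Sigma|$.

\begin{lemma} \label{lem_count}
In the setting of Theorem \ref{thm_list}, suppose that $Q$ has at least $n^2/2$ pairs that are $M$-good. Then
\[
\sum_{b\in Q}\min\{n,\,2M\sigma(|b|)\}\geq\frac{3n^2}{16}.
\]
\end{lemma}

\begin{proof}
At least $3n^2/8$ good pairs satisfy \eqref{eq_listed}. By symmetry, at least half of them satisfy $(\delta(b,c),|b|)\in\Sigma$. Fix $b$. There are $\sigma(|b|)$ possible values of $\delta(b,c)$. For each value, at most two lines through $b$ lie at that distance from $0$. Each of these lines contains at most $M$ points $c$ with $(b,c)$ good. Trivially there are also at most $n$ choices of $c$.
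\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lines}]
We may assume that $n$ is large and $o=0$. Put $Q=P\setminus\{0\}$ and $M=3$, and let $\Delta$ be the set of non-zero values of $\delta$ on $Q$. For fixed $b$, the points $c$ that violate \eqref{eq_good} lie on two lines and a circle, so there are at most $7$ of them. Every other pair is $3$-good. Each length $|b|$ occurs at most three times in $Q$. Hence Lemma \ref{lem_count} gives
\[
n^2\ll\sum_{b\in Q}\sigma(|b|)\leq3|\Sigma|\ll|\Delta|\Big(1+\frac{|\Delta|}n\Big)^{14}.
\]
For large $n$ this forces $|\Delta|\geq n$, and then $|\Delta|^{15}\gg n^{16}$.
\end{proof}

\section{The circumradius problems}

Here we prove Theorems \ref{thm_gap} and \ref{thm_exact}. The following three results will be used.

\begin{lemma}[Szemer\'edi--Trotter \cite{ST}] \label{lem_ST}
For a set of at most $n$ points in $\bR^2$ and $k\geq2$, the number of lines containing at least $k$ of the points is $\ll n^2/k^3+n/k$.
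\end{lemma}

\begin{lemma}[Pach--Sharir \cite{PaSh}] \label{lem_PS}
Let $X\subseteq\bR^2$ be finite, and let $\Gamma$ be a finite family of simple arcs, any two of which share at most two points. The number of incidences between $X$ and $\Gamma$ is
\[
\ll|X|^{3/5}|\Gamma|^{4/5}+|X|+|\Gamma|.
\]
\end{lemma}

\begin{lemma}[Elekes--Nathanson--Ruzsa \cite{ENR}] \label{lem_ENR}
If $\phi$ is strictly convex or strictly concave on an interval containing the finite set $A$, then
\[
|A+A|\,|\phi(A)+\phi(A)|\gg|A|^{5/2}.
\]
\end{lemma}

We first treat sets with no very rich line or circle.

\begin{proposition} \label{prop_poor}
There is an absolute constant $\theta>0$ with the following property. If $n$ is large and no line or circle contains more than $\theta n$ points of the $n$-point set $P$, then
\[
|\cR(P)|\gg n^{16/15}(\log n)^{-1/15}.
\]
\end{proposition}

\begin{proof}
Put $\Delta=\{1/(2R):R\in\cR(P)\}$. For each $a\in P$, invert at $a$ to obtain
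\[
Q_a=\Big\{\frac{p-a}{|p-a|^2}:\,p\in P\setminus\{a\}\Big\}.
\]
A circle of radius $R$ through $a$ becomes a line at distance $1/(2R)$ from $0$. So $\delta(b,c)\in\Delta$ whenever $b,c\in Q_a$ and $b\wedge c\neq0$. The set $\Delta$ is the same for all $a$.

We next count good pairs, by the argument of Beck \cite{Beck}. No line or circle contains more than $\theta n$ points of $Q_a$, so at most $3\theta n^2$ pairs violate \eqref{eq_good}. By Lemma \ref{lem_ST}, the number of pairs in $Q_a$ that span a line with more than $M$ points is
\[
\ll\sum_{\substack{k=2^jM\leq\theta n\\ j\geq0}}k^2\Big(\frac{n^2}{k^3}+\frac nk\Big)\ll\frac{n^2}M+\theta n^2.
\]
Circles through $0$ are the images of lines. Hence the same estimate, applied to $P$, bounds the number of pairs in $Q_a$ on a circle through $0$ with more than $M$ points. Fix a large absolute constant $M$ and a small absolute constant $\theta$. Then every $Q_a$ has at least $n^2/2$ pairs that are $M$-good.

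Take the set $\Sigma$ given by Theorem \ref{thm_list} for $M,n,\Delta$. We sum Lemma \ref{lem_count} over $a\in P$, and bound each minimum by the geometric mean. The Cauchy--Schwarz inequality and Theorem \ref{thm_GK} then give
\[
n^3\ll\sum_{d>0}\nu_P(d)\big(n\,\sigma(1/d)\big)^{1/2}\leq n^{1/2}\Big(\sum_{d>0}\nu_P(d)^2\Big)^{1/2}|\Sigma|^{1/2}\ll n^2(\log n)^{1/2}|\Sigma|^{1/2}.
\]
Together with \eqref{eq_Sigma}, this yields
\[
|\Delta|\Big(1+\frac{|\Delta|}n\Big)^{14}\gg\frac{n^2}{\log n}.
\]
For large $n$ we must have $|\Delta|\geq n$, and so $|\Delta|^{15}\gg n^{16}/\log n$.
\end{proof}

For the remaining sets we use the formula
\begin{equation} \label{eq_R}
R=\frac{|p-a|\,|p-b|}{2\operatorname{dist}(p,ab)}
\end{equation}
for the circumradius of a triangle $pab$, in which $ab$ is the line through $a$ and $b$.

\begin{proposition} \label{prop_rich}
If $P$ is not exceptional and some line or circle contains $m$ of its points, then $|\cR(P)|\gg m^{7/6}$.
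\end{proposition}

\begin{proof}
Since $P$ is not collinear, $\cR(P)$ is non-empty, and we may assume that $m$ is large.

Suppose first that the $m$ points lie on a line, which we take as the first coordinate axis. As $P$ is not exceptional, it contains points $(s_1,t_1)$ and $(s_2,t_2)$ with $t_1t_2\neq0$ and $(s_1,|t_1|)\neq(s_2,|t_2|)$. Put
\[
f_i(x)=\log\big((x-s_i)^2+t_i^2\big)\qquad(i=1,2).
\]
By \eqref{eq_R}, the circle through $(s_i,t_i)$, $(x,0)$ and $(y,0)$ has a radius $R$ with $\log(4t_i^2R^2)=f_i(x)+f_i(y)$.

The rational functions $f_1'$ and $f_2'$ have different poles. So $f_2'/f_1'$ is a non-constant rational function of degree at most $3$. After removing $O(1)$ points from $\bR$, we are left with intervals on which both $f_1$ and $f_2'/f_1'$ are strictly monotone. On each of them, $f_2$ is a strictly convex or strictly concave function of $f_1$. One of the intervals contains a set $X$ of $\gg m$ of our points. Allowing for the sums with $x=y$, we deduce from Lemma \ref{lem_ENR} that
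\[
(|\cR(P)|+m)^2\geq|f_1(X)+f_1(X)|\,|f_2(X)+f_2(X)|\gg m^{5/2}.
\]
Thus $|\cR(P)|\gg m^{5/4}$ in this case.

Suppose next that the $m$ points form a subset $Y$ of a circle. Some $p\in P$ is neither on the circle nor at its centre. After a similarity, the circle is the unit circle and $p=(\rho,0)$, with $\rho>0$ and $\rho\neq1$. For $a=(\cos2\alpha,\sin2\alpha)\in Y$ with $0\leq\alpha<\pi$, we have
\[
|p-a|^2=(1-\rho)^2\cos^2\alpha+(1+\rho)^2\sin^2\alpha.
\]
Therefore
\[
u_a=\frac{\big((1-\rho)\cos\alpha,\,(1+\rho)\sin\alpha\big)}{|p-a|}
\]
is a unit vector, and no two of the vectors $u_a$ are parallel. If $b=(\cos2\beta,\sin2\beta)$ is another point of $Y$, then
\begin{align*}
\operatorname{dist}(p,ab)&=|\cos(\alpha-\beta)-\rho\cos(\alpha+\beta)|\\
&=|(1-\rho)\cos\alpha\cos\beta+(1+\rho)\sin\alpha\sin\beta|.
\end{align*}
Let $T$ be the diagonal matrix with entries $1/(1-\rho)$ and $1/(1+\rho)$. By \eqref{eq_R},
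\[
Tu_a\cdot u_b\in K:=\{0\}\cup\{\pm1/(2R):R\in\cR(P)\}.
\]

For distinct $a,a'\in Y$, consider
\[
E_{a,a'}=\{(Tu_a\cdot u,\,Tu_{a'}\cdot u):\,|u|=1\}.
\]
This is a non-degenerate ellipse centred at the origin. Its projections to the axes determine $|Tu_a|$ and $|Tu_{a'}|$. Since $|1-\rho|\neq1+\rho$, each value of $|Tu_a|$ comes from at most two points $a$. So there are at least $m(m-1)/4$ distinct ellipses.

Let $\Gamma$ be the family of their arcs in the open right half-plane. Two distinct ellipses centred at the origin share at most two antipodal pairs of points, so two arcs of $\Gamma$ share at most two points. Taking $u=\pm u_b$ with $b\neq a,a'$, we see that each arc contains at least $m-3$ points of $K\times K$. Lemma \ref{lem_PS} gives
\[
m|\Gamma|\ll|K|^{6/5}|\Gamma|^{4/5}+|K|^2+|\Gamma|.
\]
As $m$ is large and $|\Gamma|\gg m^2$, we conclude that $|K|\gg m^{7/6}$.
\end{proof}

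\begin{proof}[Proof of Theorem \ref{thm_gap}]
We may assume that $n$ is large. If some line or circle contains more than $\theta n$ points of $P$, apply Proposition \ref{prop_rich}. Otherwise apply Proposition \ref{prop_poor}. The bound for $h(n)$ follows, because an exceptional set in general position has at most four points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_exact}]
We start with the sets formed by the centre of the unit circle and the points $e^{2\pi i\alpha}$, $\alpha\in A$, where $A\subseteq\bR/\bZ$ and $|A|=n-1$. Triangles on the circle have circumradius $1$. Let $\|\cdot\|$ denote the distance to the nearest integer. The centre and the points with parameters $\alpha,\beta$ form a triangle exactly when $0<\|\alpha-\beta\|<1/2$, and its circumradius is
\[
\frac1{2\cos(\pi\|\alpha-\beta\|)}.
\]
This is an injective function of $\|\alpha-\beta\|$, and it equals $1$ at $1/3$. Therefore
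\begin{equation} \label{eq_S}
|\cR(P)|=\frac{|S|}2-1,\qquad\text{where }S=(A-A)\cup\Big\{\frac12,\frac13,-\frac13\Big\}.
\end{equation}
If $A-A$ is the subgroup of order $m$, then
\begin{equation} \label{eq_group}
|S|=m+\mathbf 1_{2\nmid m}+2\cdot\mathbf 1_{3\nmid m}.
\end{equation}

For the regular $(n-1)$-gon with its centre, these formulas give $\lfloor n/2\rfloor-1$ radii if $n\equiv1\pmod3$, and $\lfloor n/2\rfloor$ radii otherwise. If $6\mid n$, the centre and $n-1$ vertices of a regular $n$-gon give $n/2-1$ radii. So $g(n)$ is at most the stated value.

Conversely, let $P$ attain $g(n)$, so that $|\cR(P)|\leq n/2$. By Theorem \ref{thm_gap}, $P$ is exceptional when $n$ is large. Suppose that it has at least $n-2$ points on a line, and take $p\in P$ off this line. The distances from $p$ to these points take $k\geq(n-2)/2$ values. Products of two distinct members of a set of $k$ positive numbers take at least $2k-3$ values. Thus \eqref{eq_R} gives $|\cR(P)|\geq n-5$, which is too many. Hence $P$ consists of a centre and $n-1$ points of its circle, and \eqref{eq_S} applies. In particular,
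\[
|A-A|\leq|S|\leq n+2<\tfrac32|A|.
\]

A well-known argument of Freiman now shows that $A-A$ is a group. If $x=\alpha-\beta$ with $\alpha,\beta\in A$, then
\[
|A\cap(A+x)|=|(A-\alpha)\cap(A-\beta)|\geq2|A|-|A-A|>|A|/2.
\]
So for any $x,y\in A-A$, the sets $A+x$ and $A+y$ intersect, which means that $x-y\in A-A$. Thus $A-A$ is a subgroup, of some order $m$ with $n-1\leq m\leq n+2$, and $A$ lies in one of its cosets. This is the assertion about regular polygons.

Finally, $|S|$ is even and at least $n-1$. So $|S|\geq2\lfloor n/2\rfloor$, and \eqref{eq_S} gives $|\cR(P)|\geq\lfloor n/2\rfloor-1$. If equality holds, then $|S|\leq n$. By \eqref{eq_group}, this requires $3\mid m$, and either $m=n-1$, or $m=n$ with $n$ even. Hence $n\equiv1\pmod3$ or $6\mid n$; that is, $n\equiv0,1,4\pmod6$.
\end{proof}

\section{An example and remarks}

Regular polygons show that family (i) must be excluded from Theorem \ref{thm_gap}. For family (ii), take
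\[
P=\big\{(\pm\sqrt{2^j-1},\,0):\,1\leq j\leq k\big\}\cup\{(0,1),(0,-1)\}.
\]
By \eqref{eq_R}, a triangle with two vertices on the horizontal axis has circumradius $2^{(i+j)/2-1}$ for some $1\leq i,j\leq k$. The triangle with vertices $(0,\pm1)$ and $(x,0)$ has circumradius $(1+x^2)/(2|x|)$. So these $2k+2$ points determine fewer than $3k$ radii.

The number $15$ in our exponents is the number of parameters of eight points in the plane, up to rotation about the origin. In \eqref{eq_Sigma} we pay a factor of about $|\Delta|/n$ for each of the fifteen distances after the first, and there is no reason to think that this is efficient. We expect the upper bound \eqref{eq_upper} to be close to the truth, that is, $h(n)=n^{2+o(1)}$. This remains open.

\end{document}
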